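\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\mult}{mult}

\title[Countable groups of birational automorphisms]{Rationally connected varieties with countable, non-finitely generated group of birational automorphisms}
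\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07, 14E30, 14J45, 14P05}

\begin{document}

\begin{abstract}
In every dimension $n\ge 4$, we construct a smooth complex projective rationally connected variety whose group of birational automorphisms is countable but not finitely generated, and whose function field has infinitely many real forms. Thus the two classical finiteness questions about discrete automorphism groups have negative answers at the birational level too.
\end{abstract}

\maketitle

\section{Introduction}

Mazur \cite{Ma93} asked whether the component group of the automorphism group of a smooth projective variety is finitely generated. Lesieutre \cite{Le18} showed that it need not be, and also that a projective variety can have infinitely many real forms. Both phenomena are now known for surfaces \cite{DO19}, and even for rational surfaces (\cite{DOY23}, \cite{DOYZ26}).

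These examples are made by blowing up, which does not change the function field. The varieties of \cite{Le18}, \cite{DOY23} and \cite{DOYZ26} are ruled, so they have uncountably many birational automorphisms. The surface of \cite{DO19} is birational to a K3 surface, so its group of birational automorphisms is finitely generated. They therefore leave open the birational version of the two problems.

\begin{question}\label{quest1}
Let $X$ be a smooth complex projective variety whose group $\Bir(X)$ of birational automorphisms is countable.
\begin{enumerate}
\item Must $\Bir(X)$ be finitely generated?
\item Must $X$ have only finitely many birational real forms?
\end{enumerate}
\end{question}

Countability plays the role of discreteness here, and without it both statements fail for $\P^2$. If $\dim X\le 2$, both answers are affirmative, because one may pass to the minimal model (see \cite[Thm.1.4, Thm.1.5]{DOYZ26} for a summary of the results on surfaces). Finite generation is also known for hyperk\"ahler manifolds \cite{CF19}, for general Calabi--Yau manifolds of Wehler type \cite{CO15}, and for the general Fano threefold hypersurfaces of \cite{CPR00}. To our knowledge, no counterexample to either part has been given. We answer both parts in the negative, by rationally connected varieties of every dimension at least $4$.

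We use the following terminology.

\begin{definition}\label{def1}
\begin{enumerate}
\item A \emph{birational real form} of a complex variety $X$ is a class, under birational equivalence over $\R$, of real varieties whose complexification is birational to $X$. We identify $\Bir(X)$ with $\Aut(\C(X)/\C)$. By taking fixed fields, birational real forms correspond to the $\Bir(X)$-conjugacy classes of those involutions of $\C(X)$ which extend complex conjugation.
\item A \emph{Mori fibre space} is a morphism $X\to S$ of normal projective varieties with connected fibres, such that $X$ is terminal and $\Q$-factorial, $\dim S<\dim X$, $\rho(X/S)=1$, and $-K_X$ is relatively ample.
\item A linear system is \emph{mobile} if it has positive dimension and no fixed component.
\end{enumerate}
\end{definition}

Here is our main result.

\begin{theorem}\label{thm1}
Let $n\ge 4$. There is a smooth complex projective rationally connected variety $X$ of dimension $n$, defined over $\R$, with the following properties.
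\begin{enumerate}
\item A subgroup of finite index in $\Bir(X)$ is the free product of a countably infinite family of groups of order $2$. In particular, $\Bir(X)$ is countable and is not finitely generated.
\item $X$ has infinitely many birational real forms.
\end{enumerate}
\end{theorem}

The proof rests on a theorem of Iskovskikh \cite{Is80} and on its method. For a smooth double cover of a quadric threefold branched along a quartic section, he showed that $\Bir$ is, up to a finite group, a free product of involutions attached to lines. Shramov \cite{Sh08} studied the nodal case. Over $\C$ these groups are uncountable. We find such a threefold with six nodes over a function field $K$, whose $K$-rational lines are governed by the Mordell--Weil group of an elliptic curve. They form an infinite but countable set. The variety $X$ is the total space of the corresponding fibration over $\P^{n-3}$. To see that $X$ acquires no further birational automorphisms, up to finite index, we combine the Sarkisov program with the boundedness of Fano varieties. This combination was used, for another purpose, by Blanc, Lamy and Zimmermann \cite{BLZ21}.

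Our construction says nothing about the following two cases.

\begin{question}\label{quest2}
Does Question \ref{quest1} have affirmative answers for threefolds? For varieties which are not uniruled?
\end{question}

We close the introduction with three general results which we need. The first consists of the inequalities of Pukhlikov and of Corti; see \cite[Cor.3.4, Thm.3.10]{Co00} and \cite[Thm.1.7.20]{Ch05}.

\begin{theorem}\label{thm2}
Let $\M$ be a mobile system of Cartier divisors on a threefold $V$, and let $d>0$. Suppose that a point $P\in V$ is the centre of a divisor with negative discrepancy for $(V,\frac1d\M)$.
\begin{enumerate}
\item If $P$ is a smooth point, then $\mult_P(M_1\cdot M_2)>4d^2$ for general $M_1,M_2\in\M$.
\item If $P$ is a node, i.e., an ordinary double point, then the pull-back of $\M$ to the blow-up of $P$ contains the exceptional divisor with multiplicity greater than $d$.
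\end{enumerate}
\end{theorem}

The second is the Sarkisov program \cite{HM13}, in the form of \cite[Def.3.1, Lem.3.7, Thm.4.28]{BLZ21}.

\begin{theorem}\label{thm3}
A birational map between complex Mori fibre spaces is a composition of isomorphisms of Mori fibre spaces and of Sarkisov links. A link from $X_1\to S_1$ to $X_2\to S_2$ is a birational map over a normal variety $B$, for some morphisms $S_1\to B\leftarrow S_2$ which are surjective with connected fibres. If $\dim B<\dim S_1$, then $X_1$ is isomorphic in codimension one, over $B$, to a terminal projective variety $Y$ such that $-K_Y$ is nef and big over $B$.
\end{theorem}

The last assertion is read off from \cite{BLZ21} as follows. The link comes from a rank $2$ fibration $Y'\to B$ with a birational contraction to $X_1$. This contraction is small, as $\rho(X_1/B)\ge 2$. By the definition of a rank $2$ fibration, $-K_{Y'}$ is big over $B$, we may run a $(-K_{Y'})$-MMP over $B$, and its output $Y$ is terminal. This MMP contracts no divisor, since a contracted divisor would have negative discrepancy over $Y$.

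The third is due to Zhang \cite{Zh06} and Birkar \cite[Thm.1.1]{Bi21}.

\begin{theorem}\label{thm4}
The complex terminal projective varieties of dimension at most $n$ with nef and big anticanonical divisor are rationally connected and form a bounded family. In particular, there is an integer $N(n)\ge 0$ such that each of them is defined over an algebraically closed subfield of $\C$ of transcendence degree at most $N(n)$ over $\Q$.
\end{theorem}

All fields have characteristic zero. For a variety $V$ over a field $K$, the groups $\Aut(V)$ and $\Bir(V)$ consist of maps defined over $K$. Points, curves and divisor classes are taken over an algebraic closure $\overline K$, unless we say otherwise.

\section{Double quadrics with six nodes}\label{sect2}

In this section we introduce the threefolds which will be the generic fibres of our varieties.

Let $K$ be a field and let $Q\subset\P^4_K$ be the smooth quadric
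$$x_0x_3-x_1x_2=u^2 .$$
We identify $Q\cap\{u=0\}$ with $\P^1\times\P^1$ by
$$(x_0:x_1:x_2:x_3)=(s_0r_0:s_0r_1:s_1r_0:s_1r_1).$$
Let $a(s)$ be a binary quartic form, $b(r)$ a binary quadratic form and $g(x,u)$ a cubic form, all over $K$. Let $A(x)$ be a quartic form over $K$ whose restriction to $\P^1\times\P^1$ is $a(s)b(r)^2$. Put
$$f:=A+ug,\qquad \Delta:=Q\cap\{f=0\}.$$
Let $\pi:V\to Q$ be the double cover $y^2=f$, and let $\iota$ be its covering involution.

\begin{definition}\label{def21}
We call $V$ \emph{admissible} over $K$ if:
\begin{enumerate}
\item $a$ and $b$ have no multiple zeros and no zeros in $\P^1(K)$;
\item the set $\{u=b=g=0\}$ consists of six distinct points, these are nodes of $\Delta$, and $\Delta$ is smooth elsewhere;
\item $\Gal(\overline K/K)$ permutes these six points transitively.
\end{enumerate}
\end{definition}

An admissible $V$ has six nodes and no other singular points. Their images lie three by three on the two skew lines $\{u=b=0\}$.

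Set $H:=\pi^*\OO_Q(1)$. Degrees of curves on $V$ are measured by $H$, and a \emph{line} is a curve of degree $1$. Let $R\in|H|$ be the surface $\{u=0\}$, given by $y^2=a(s)b(r)^2$. Let $E$ be the genus one curve $w^2=a(s)$. The morphism
$$E\times\P^1\to R,\qquad ((s,w),r)\mapsto (s,r,y=w\,b(r))$$
is the normalization of $R$, and it is an isomorphism over $\{b\ne0\}$. For $e\in E$, the image of $\{e\}\times\P^1$ is a line, which we denote by $\ell_e$. It contains at most two nodes of $V$.

\begin{proposition}\label{prop21}
Let $V$ be admissible. Then:
\begin{enumerate}
\item $-K_V=H$, $H^3=4$, the system $|H|$ defines $\pi$, and $\Cl(V_{\overline K})=\Z H$.
\item $\Aut(V)$ is finite.
\item The invariant $j(E)\in K$ depends only on the isomorphism class of $V$ over $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), only the last statement needs comment. A double cover of a smooth quadric threefold branched along a quartic section, whose singularities are at most $11$ nodes, is $\Q$-factorial \cite{Sh08}. The local class group of a node is torsion free, so $V_{\overline K}$ is factorial. As $V$ is a complete intersection in the smooth locus of $\P(1^5,2)$, we have $\Pic(V_{\overline K})=\Z H$ by \cite[Thm.3.7]{Mo75}.

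By (1), $\Aut(V)/\langle\iota\rangle$ is a group of projective transformations of $\P^4$ preserving $\Delta$. It acts faithfully on $\Delta$, which is a nodal surface with $K_\Delta=\OO_\Delta(1)$, hence of general type. This gives (2).

The images of the nodes span the hyperplane $\{u=0\}$. So $R$ is the only member of $|-K_V|$ through all of them. Its normalization is $E\times\P^1$, and (3) follows.
\end{proof}

\begin{construction}\label{const21}
Over the rational function field $\Q(\lambda)$, put
$$a=s_0^4+\lambda s_0s_1^3+\lambda s_1^4,\qquad b=r_0^2-\lambda r_1^2,\qquad g=x_1^3-x_2x_3^2+\lambda g_1 .$$
Here we first fix $A$, and then take for $g_1$ a general cubic form in $x,u$ with coefficients in $\Q$. We denote the resulting threefold and curve by $V_0$ and $E_0$.
\end{construction}

\begin{proposition}\label{prop22}
\begin{enumerate}
\item Let $K\supset\Q(\lambda)$ be a field with a valuation $v:K^\times\to\Z$, trivial on $\Q$, such that $v(\lambda)=1$. Then $V_0\otimes K$ is admissible over $K$.
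\item $j(E_0)=1728\cdot256/(256-27\lambda)$, and the set $E_0(\Q(\lambda))$ is infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check Definition \ref{def21} (2) for a general cubic form $g$ over $\overline{\Q(\lambda)}$. This suffices, because the forms in Construction \ref{const21} are Zariski dense among all cubic forms.

By Bertini's theorem, $\Delta$ is smooth where $u\ne0$. On the chart $x_3=1$ of $Q$ we have coordinates $s=x_1$, $r=x_2$ and $u$, with $x_0=sr+u^2$. There
$$f\equiv a(s)b(r)^2+u\,\bar g(s,r)\pmod{u^2},$$
where $\bar g$ is the restriction of $g$ to $\P^1\times\P^1$. The other three charts are similar. So the singular points of $\Delta$ are given by $u=b=\bar g=0$. For general $g$, the form $\bar g$ has three simple zeros on each of the two lines $\{b=0\}$, and $a\neq 0$ at these zeros. The Hessian determinant of $f$ at such a point is a non-zero multiple of $a\,(b')^2(\partial\bar g/\partial s)^2$. Hence the point is a node.

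The forms $a$ and $b$ are Eisenstein with respect to $v$, so they are irreducible over $K$. The element $\sqrt\lambda$ is a uniformizer of $K(\sqrt\lambda)$, and on the line $r=(\sqrt\lambda:1)$ we have
$$\bar g\equiv s_0^3-\sqrt\lambda\,s_1^3\pmod\lambda .$$
This cubic is Eisenstein over $K(\sqrt\lambda)$. Thus the nodes have degree $6$ over $K$, which proves (1).

The substitution $\xi=2(w+s^2)$, $\eta=2s\xi+\lambda$ identifies the curve $w^2=s^4+\lambda s+\lambda$ birationally with
$$\eta^2=\xi^3-4\lambda\xi+\lambda^2 .$$
This gives the value of $j(E_0)$. At $\lambda=1$ the curve has good reduction, and the point $(0,\lambda)$ specializes to $P=(0,1)$. We have $2P=(4,7)$ and $\xi(3P)=-7/4$. So $P$ has infinite order by the Nagell--Lutz theorem, and (2) follows.
\end{proof}

\section{Birational automorphisms of admissible threefolds}\label{sect3}

Throughout this section, $V$ is admissible over $K$. Let $\Lambda$ be the set of lines on $V$ which are defined over $K$, contain no node, and do not lie in the ramification divisor of $\pi$. In Lemma \ref{lem32} we attach an involution $\tau_\ell\in\Bir(V)$ to each $\ell\in\Lambda$. Let $G$ be the group generated by these involutions. Our goal is the following statement.

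\begin{proposition}\label{prop31}
\begin{enumerate}
\item $G$ is the free product of the groups $\langle\tau_\ell\rangle\simeq\Z/2\Z$ for $\ell\in\Lambda$, and $\Bir(V)=G\rtimes\Aut(V)$.
\item $\ell_e\in\Lambda$ for every $e\in E(K)$. If $E(K)$ is countable, then so is $\Lambda$.
\item An admissible threefold which is birational to $V$ over $K$ is isomorphic to $V$ over $K$.
\item There is no dominant rational map over $K$ from $V$ to a curve or a surface with uniruled general fibres.
\end{enumerate}
\end{proposition}

We follow the method of maximal singularities, as in \cite{Is80} and \cite{Sh08}. We give the argument in full, because we need the relations as well as the generators, over a field which is not closed.

For a mobile system $\M\subset|dH|$ and an irreducible curve $C\subset V$, let $\nu_C=\nu_C(\M)$ be the multiplicity of $\M$ at the generic point of $C$. We call $d$ the degree of $\M$.

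\begin{lemma}\label{lem31}
Let $\M\subset|dH|$ be mobile.
\begin{enumerate}
\item Let $\ell\ne\ell'$ be lines. Assume that their images in $Q$ are equal or disjoint, or else that neither line contains a node of $V$. Then $\nu_\ell+\nu_{\ell'}\le 2d$.
\item Let $C$ be an irreducible curve containing no node of $V$. If $C$ has degree $2$ or $3$, or is a line in the ramification divisor, then $\nu_C\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two tests.

\smallskip
(T1) \emph{Let $C,C'$ be irreducible curves, possibly equal. Suppose that for infinitely many lines $m\subset Q$, the cycle $\pi^*m$ contains points $P\in C$ and $P'\in C'$ which are smooth points of $V$, and that either $P\ne P'$, or $P=P'$ is a double point of $\pi^*m$. Then $\nu_C+\nu_{C'}\le2d$.}

Indeed, the base locus of $\M$ contains only finitely many curves. So we can choose $m$ and $M\in\M$ such that $M$ contains no component of $\pi^*m$. Then $2d=M\cdot\pi^*m\ge\nu_C+\nu_{C'}$.

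\smallskip
(T2) \emph{Let $Z=\sum C_i$ be a curve containing no node of $V$, which $\pi$ maps isomorphically onto a reduced conic. Then $\sum\nu_{C_i}\deg C_i\le2d$.}

Indeed, $Z$ is cut out in $V$ by two linear forms $l_1,l_2$ and a form $y-q$, with $q$ quadratic. Let $\Sigma$ be a general member of $|2H|$ containing $Z$. Since $\mathcal I_Z(2H)$ is globally generated and $Z$ is a nodal curve in the smooth locus of $V$, the surface $\Sigma$ is smooth. It is given by $y=q'$, where $q'=q$ on $\pi(Z)$. So $l_1,l_2$ cut out $Z$ in $\Sigma$, and $H-Z$ is nef on $\Sigma$.

We have $K_\Sigma=H$ and $\deg(\omega_Z|_{C_i})=-\deg C_i$. By adjunction, $Z\cdot C_i=-2\deg C_i$ on $\Sigma$. Also $H^2=8$ on $\Sigma$. For general $M\in\M$ we obtain
$$0\le\Big(M|_\Sigma-\sum\nu_{C_i}C_i\Big)\cdot(H-Z)=6d-3\sum\nu_{C_i}\deg C_i .$$

\smallskip
We prove (1). If $\pi(\ell)=\pi(\ell')$, apply (T1) to lines through general points of $\pi(\ell)$. If the two images are disjoint, they belong to one ruling of a smooth hyperplane section of $Q$, and we apply (T1) to the other ruling. Suppose that the images meet in a single point $x$. If $\ell\cap\ell'=\emptyset$, apply (T1) to the lines through $x$. Otherwise apply (T2) to $\ell+\ell'$.

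We prove (2). Let $\deg C=2$. Either $C$ is the preimage of a line, and (T1) applies to lines through general points of $\pi(C)$, or $C$ maps isomorphically onto a conic, and (T2) applies.

Let $\deg C=3$. As $Q$ contains no plane, $\pi(C)$ is a twisted cubic. It lies on a hyperplane section of $Q$, which is a smooth quadric or a quadric cone. In both cases the general line of a suitable ruling meets $\pi(C)$ in two distinct points (on the cone, one of them is the vertex). So (T1) applies.

Finally, let $C$ be a line in the ramification divisor, and put $\bar C=\pi(C)$. The surface $\Delta$ is smooth along $\bar C$. For $x\in\bar C$, its projective tangent plane $\Pi_x$ cuts $Q$ in $\bar C+m_x$, where $m_x$ is a line through $x$. Exactly one plane $\Pi$ cuts $Q$ in $2\bar C$. The normal bundle of $\bar C$ has degree $1$ in $\Pi$ and, by adjunction, degree $-3$ in $\Delta$. Hence $\Pi_x\ne\Pi$ for general $x$, and there are infinitely many lines $m_x$. Since $m_x$ is tangent to $\Delta$ at $x$, the cycle $\pi^*m_x$ has a double point on $C$. So (T1) applies again.
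\end{proof}

The next lemma constructs Iskovskikh's involution.

\begin{lemma}\label{lem32}
For $\ell\in\Lambda$, there are an involution $\tau_\ell\in\Bir(V)$ and an integer $\mu\ge1$ with the following property. If a mobile system $\M$ has degree $d$ and multiplicity $\nu$ along $\ell$, then the corresponding numbers $d',\nu'$ for $(\tau_\ell)_*\M$ satisfy
\begin{equation}\label{eq31}
d'=d+\mu(d-\nu),\qquad d'-\nu'=-(d-\nu).
\end{equation}
Moreover, $\gamma\tau_\ell\gamma^{-1}=\tau_{\gamma(\ell)}$ for every automorphism $\gamma$ of the scheme $V$ lying over an automorphism of $K$.
\end{lemma}

\begin{proof}
Put $\bar\ell=\pi(\ell)$. Let $\widetilde Q\to Q$ be the blow-up of $\bar\ell$, and let $W:=V\times_Q\widetilde Q$. Then $W$ is the blow-up of $V$ along $\pi^{-1}(\bar\ell)=\ell\cup\iota(\ell)$. It has two exceptional prime divisors, $D$ over $\ell$ and $D^*$ over $\iota(\ell)$. They are defined over $K$, and they meet along the curves lying over the points of $\bar\ell\cap\Delta$.

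Let $x$ be such a point. The surface $\Delta$ is smooth at $x$, and it is tangent to $\bar\ell$ because $f|_{\bar\ell}$ is a square. So there are local coordinates at $x$ with $\bar\ell=\{z_1=z_2=0\}$ and $f\equiv z_1$ modulo $(z_1,z_2,z_3)^2$. The only singular point of $W$ over $x$ is then the origin of the chart $z_1=tz_2$. There $W$ is given by $y^2=tz_2+F$ with $F\in(z_2,z_3)^2$, which is an isolated point of type $cA$. Hence $W$ is terminal.

Projection from $\bar\ell$ defines a morphism $\psi:W\to\P^2$, and
$$L:=\psi^*\OO(1)=H-D-D^*=-K_W .$$
The generic fibre of $\psi$ is a smooth double cover of a line with four branch points. Both $D$ and $D^*$ give rational points on it. Let $\tau=\tau_\ell$ be the inversion of this genus one curve with origin $D^*$. The last assertion of the lemma is immediate from this definition.

Since $W$ is terminal and $K_W$ is $\psi$-nef, $\tau$ is an isomorphism in codimension one on $W$ \cite[Cor.3.54]{KM98}. By Proposition \ref{prop21} (1), the classes $L,D,D^*$ form a basis of $\Cl(W_{\overline K})$. The involution $\tau$ fixes $L$ and $D^*$, so
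$$\tau_*D=\epsilon D+\mu L+\mu^*D^*,\qquad\epsilon=\pm1 .$$

Suppose that $\epsilon=1$. Then $\tau^2=1$ forces $\mu=\mu^*=0$. So $\tau$ preserves an ample class and is biregular. It preserves $D$, which is the only effective divisor in its class. As $D$ and $D^*$ map birationally onto $\P^2$, both are fixed pointwise. But they meet along a curve, hence at a smooth point of $W$, while the fixed locus of an involution of a smooth variety is smooth. This is a contradiction.

Thus $\epsilon=-1$. The prime divisor $\tau_*D$ is neither $D$ nor $D^*$, so its image in $V$ is a divisor, of class $\mu H$. Hence $\mu\ge1$. The strict transform of $\M$ on $W$ has class
$$dH-\nu D-\nu^*D^*=dL+(d-\nu)D+(d-\nu^*)D^*$$
for some $\nu^*$. Applying $\tau_*$ gives \eqref{eq31}.
\end{proof}

\begin{lemma}\label{lem33}
Let $\M$ be a mobile system on $V$ defined over $K$. There is $\gamma\in G$ such that the pair $(V,\frac1{d'}\gamma_*\M)$ is canonical, where $d'$ is the degree of $\gamma_*\M$.
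\end{lemma}

\begin{proof}
Let $d$ be the degree of $\M$, and suppose that $(V,\frac1d\M)$ is not canonical. It suffices to find $\ell\in\Lambda$ with $\nu_\ell>d$, because $\tau_\ell$ then lowers the degree by \eqref{eq31}. Consider the centre of a divisor with negative discrepancy.

The centre is not a smooth point $P$. Indeed, let $M_1,M_2\in\M$ be general. A general member of $|H|$ through $P$ contains no component of $M_1\cdot M_2$. So $\mult_P(M_1\cdot M_2)\le 4d^2$, and Theorem \ref{thm2} (1) excludes $P$.

The centre is not a node. Indeed, blow up the six nodes, and let $F_1,\dots,F_6$ be the exceptional quadrics, so that $F_i^3=2$. By Definition \ref{def21} (3), the strict transform of $\M$ has class $dH-\nu\sum F_i$ for a single number $\nu$. The reduced set of nodes is cut out in $V$ by $u$, $y$, $g$ and the quadrics through the two skew lines $\{u=b=0\}$. Hence $3H-\sum F_i$ is nef, and
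$$0\le\Big(dH-\nu\sum F_i\Big)^2\cdot\Big(3H-\sum F_i\Big)=12d^2-12\nu^2 .$$
So Theorem \ref{thm2} (2) excludes the nodes.

Therefore the centre is a curve, and the union $Z$ of the irreducible curves $C$ with $\nu_C>d$ is not empty. It is Galois invariant. As $M_1\cdot M_2$ has degree $4d^2$, we have $\deg Z\le3$.

We show that $Z$ contains no node. An irreducible curve $C\subset R$ which is not one of the lines $\ell_e$ meets a general $\ell_e$ at a smooth point of $V$. So $\nu_C\le M_1\cdot\ell_e=d$. By Lemma \ref{lem31} (1), $Z$ contains at most one line $\ell_e$, and this line contains at most two nodes. The other components of $Z$ meet $R$ in at most three points altogether. Thus $Z$ misses one of the six nodes, and by Galois invariance it misses all of them.

Now Lemma \ref{lem31} shows that $Z$ is a single line, not contained in the ramification divisor. It is defined over $K$, so it belongs to $\Lambda$.
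\end{proof}

\begin{proof}[Proof of Proposition \ref{prop31}]
We begin with (3) and (4). Let $\theta:V\dashrightarrow V'$ be a dominant rational map over $K$. For (3), $\theta$ is birational, $V'$ is admissible, and we put $H'=-K_{V'}$. For (4), $V'$ is a projective curve or surface, and $H'$ is very ample on it. Let $\M\subset|dH|$ be the mobile system on $V$ induced by $|H'|$. By Lemma \ref{lem33}, after composing $\theta$ with an element of $G$, we may assume that $(V,\frac1d\M)$ is canonical. Let $U$ be a resolution of $V$ on which $\theta$ becomes a morphism $q$. Then
$$K_U+\tfrac1d\,q^*H'$$
is $\Q$-linearly equivalent to an effective divisor.

If the general fibres of $q$ are uniruled, this divisor is negative on a covering family of rational curves in the fibres, which is impossible. This proves (4).

In the situation of (3), we push the divisor forward to $V'$ and get $(\frac1d-1)H'$. Hence $d=1$. Since $\M$ and $|H|$ both have dimension $4$, they are equal. So $V$ and $V'$ are the normalizations of the same quadric in the same field, and $\theta$ is an isomorphism. This proves (3). Taking $V'=V$, we also get $\Bir(V)=\Aut(V)\cdot G$.

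By Lemma \ref{lem32}, $\Aut(V)$ normalizes $G$. To finish (1), let $\ell_1,\dots,\ell_k\in\Lambda$ with $k\ge1$ and $\ell_i\ne\ell_{i+1}$. We must show that $\tau_{\ell_k}\cdots\tau_{\ell_1}$ is not biregular. Put
$$\M_0=|H|,\qquad \M_i=(\tau_{\ell_i})_*\M_{i-1},$$
and let $d_i$ be the degree of $\M_i$. We have $\nu_{\ell_1}(\M_0)=0<d_0$. If $\nu_{\ell_i}(\M_{i-1})<d_{i-1}$, then \eqref{eq31} gives $d_i>d_{i-1}$ and $\nu_{\ell_i}(\M_i)>d_i$. For $i<k$, Lemma \ref{lem31} (1) then gives $\nu_{\ell_{i+1}}(\M_i)<d_i$. By induction $d_k>1$, as required.

It remains to prove (2). Let $e\in E(K)$. The line $\ell_e$ is defined over $K$ and contains at most two nodes, hence none. It is not in the ramification divisor, because $a$ has no zero in $\P^1(K)$. So $\ell_e\in\Lambda$. The multiplicity of $(\tau_{\ell_e})_*|H|$ along $\ell_e$ exceeds the degree of this system. Hence every line meeting $\ell_e$ lies in its base locus, and there are only finitely many such lines.

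On the other hand, every $\ell\in\Lambda$ contains a $K$-point of $R$, since $\ell\simeq\P^1_K$ and $R\cdot\ell=1$. At this point $b\ne0$, because $b$ has no zero in $\P^1(K)$. So the point lies on $\ell_e$ for some $e\in E(K)$. Thus $\Lambda$ is a union of finite sets indexed by $E(K)$.
\end{proof}

\section{Proof of Theorem \ref{thm1} (1)}\label{sect4}

We now pass from threefolds over function fields to complex varieties.

\begin{construction}\label{const41}
Fix $n\ge4$, and let $N=N(n)$ be as in Theorem \ref{thm4}. Choose a polynomial $\varphi\in\R[t]$ of degree $N+4$ whose coefficients are algebraically independent over $\Q$. Put
$$K:=\C(z_1,\dots,z_{n-3}),\qquad h:=z_1^{n-1}+\dots+z_{n-3}^{n-1}.$$
The general fibre of $h$ is finite if $n=4$, and is a variety of general type if $n\ge5$. Embed $\Q(\lambda)$ in $K$ by $\lambda\mapsto\varphi(h)$, and set
$$V:=V_0\otimes K,\qquad E:=E_0\otimes K,$$
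with $V_0,E_0$ as in Construction \ref{const21}. These are already defined over $\R(z_1,\dots,z_{n-3})$. Let $X_\R$ be a smooth projective real variety with the same function field as $V_0\otimes\R(z_1,\dots,z_{n-3})$, chosen so that the $z_i$ define a morphism to $\P^{n-3}_\R$. Let $X$ be its complexification.
\end{construction}

Then $\dim X=n$ and $\C(X)=K(V)$. The general fibre of $X\to\P^{n-3}$ is rationally connected by Theorem \ref{thm4}. Hence so is $X$, by \cite{GHS03}.

The roots and the critical points of $\varphi$ are simple. Its $N+3$ critical values are algebraically independent over $\Q$. Indeed, the derivative of the critical value at a critical point $p$, in the direction of a polynomial $\varphi_1$, is $\varphi_1(p)$. By interpolation, the map from polynomials to their critical values is therefore dominant.

\begin{lemma}\label{lem41}
Let $T$ be a rationally connected complex projective variety, and let $h_T\in\C(T)$ be non-constant. Embed $\Q(\lambda)$ in $\C(T)$ by $\lambda\mapsto\varphi(h_T)$, and put $V_T:=V_0\otimes\C(T)$.
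\begin{enumerate}
\item $V_T$ is admissible over $\C(T)$.
\item Let $\sigma$ be an automorphism of the function field of $V_T$, not necessarily $\C$-linear, with $\sigma(\C(T))=\C(T)$. Then $\sigma(\lambda)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is smooth and that $h_T$ is a morphism to $\P^1$. Choose a map $\P^1\to T$ whose composition with $h_T$ has degree $\delta\ge1$. Suppose that the fibres of $h_T$ over four roots of $\varphi$ have only multiple components. Then this composition has total ramification at least $4\cdot\delta/2>2\delta-2$, which is impossible. So $\lambda$ vanishes to order one along some prime divisor of $T$, and (1) follows from Proposition \ref{prop22} (1).

Apply $\sigma$ to the coefficients of the equations of $V_T$. We obtain an admissible threefold which is birational to $V_T$ over $\C(T)$. By Propositions \ref{prop31} (3) and \ref{prop21} (3), $\sigma$ fixes $j(E_0)$. By Proposition \ref{prop22} (2), it fixes $\lambda$.
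\end{proof}

In particular, $V$ is admissible over $K$. The main step of the proof is the following.

\begin{proposition}\label{prop41}
Every element of $\Bir(X)$ preserves the subfield $K\subset\C(X)$.
\end{proposition}

\begin{proof}
We consider Mori fibre spaces $X_1\to S_1$ together with a birational map to $X$, and we view $\C(S_1)$ as a subfield of $\C(X)$.

\begin{claim}\label{claim41}
If $\C(S_1)\supset K$, then $\C(S_1)=K$.
\end{claim}

\begin{proof}
The field $K$ is algebraically closed in $\C(X)$. So otherwise $\C(S_1)$ has transcendence degree $1$ or $2$ over $K$. The general fibres of $X_1\to S_1$ are uniruled, which contradicts Proposition \ref{prop31} (4).
\end{proof}

\begin{claim}\label{claim42}
Suppose that $\C(S_1)=K$, and that a Sarkisov link joins $X_1\to S_1$ to $X_2\to S_2$. Then $\C(S_2)=K$.
\end{claim}

\begin{proof}
Let $B$ be as in Theorem \ref{thm3}. If $\dim B=\dim S_1$, then $K=\C(B)\subset\C(S_2)$, and Claim \ref{claim41} applies. We assume that $\dim B<\dim S_1$ and derive a contradiction.

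Let $Y\to B$ be given by Theorem \ref{thm3}. Denote by $Y_p$, $X_p$ and $T$ the fibres of $Y$, $X_1$ and $S_1$ over a general point $p\in B$. Then $Y_p$ is terminal, $-K_{Y_p}$ is nef and big, and $Y_p$ is isomorphic to $X_p$ in codimension one. The morphism $X_p\to T$ has connected fibres, and $T$ is normal of positive dimension.

By Theorem \ref{thm4}, $Y_p$ is rationally connected, hence so is $T$. The varieties $T$ cover a dense subset of $S_1$, and the general fibre of $h$ is not uniruled. So the restriction $h_T$ of $h$ to $T$ is not constant. Since $p$ is general, $\C(Y_p)$ is the function field of the threefold $V_T$ of Lemma \ref{lem41}.

By Theorem \ref{thm4} again, $Y_p=Y_0\otimes_k\C$ for some algebraically closed subfield $k\subset\C$ of transcendence degree at most $N$. The group $\Aut(\C/k)$ acts on $\C(Y_p)$, with fixed field $k(Y_0)$. It acts trivially on $\Cl(Y_p)$. Indeed, a resolution of $Y_0$ is rationally connected, so its Picard scheme is discrete, and every divisor class is defined over $k$.

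Let $F$ be the Weil divisor on $Y_p$ obtained by pulling back a very ample divisor from $T$ to $X_p$. The ratios of the sections of $\OO_{Y_p}(F)$ generate the subfield $\C(T)$ over $\C$. As the class of $F$ is invariant, $\Aut(\C/k)$ preserves $\C(T)$. Lemma \ref{lem41} (2) now shows that
$$\varphi(h_T)\in k(Y_0).$$

Choose a curve in $Y_0$ which meets the domain of definition of $h_T$ and on which $\varphi(h_T)$ is not constant. Let $\Gamma$ be its normalization. The morphism $\varphi\circ h_T:\Gamma_\C\to\P^1$ is defined over $k$, so its branch points lie in $\P^1(k)$. They include all critical values of $\varphi$, because $h_T:\Gamma_\C\to\P^1$ is surjective. Hence $k$ has transcendence degree at least $N+3$, a contradiction.
\end{proof}

By \cite{BCHM10}, a minimal model program for $X$ over $\P^{n-3}$ ends with a Mori fibre space $X_0\to S_0$. By Claim \ref{claim41}, $\C(S_0)=K$. Regard an element of $\Bir(X)$ as a birational map from this Mori fibre space to itself, and decompose it by Theorem \ref{thm3}. Applying Claim \ref{claim42} to each link in turn, we see that it maps $K$ onto $K$.
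\end{proof}

We can now finish the proof of Theorem \ref{thm1} (1). Proposition \ref{prop41} and Lemma \ref{lem41} (2) give an exact sequence
$$1\to\Bir(V)\to\Bir(X)\to\Aut(K/\C(\lambda)).$$
The last group is finite, because the geometric generic fibre of $\lambda=\varphi(h)$ is a finite union of points or of varieties of general type. By Propositions \ref{prop31} (1) and \ref{prop21} (2), the free product
$$G=\mathop{\ast}_{\ell\in\Lambda}\langle\tau_\ell\rangle$$
therefore has finite index in $\Bir(X)$.

By Proposition \ref{prop22} (2), $E(K)$ is infinite and $j(E)\notin\C$. The Lang--N\'eron theorem \cite{LN59} says that an elliptic curve with non-constant $j$-invariant over a complex function field has a finitely generated group of rational points. So $E(K)$ is countably infinite, and so is $\Lambda$, by Proposition \ref{prop31} (2).

Hence $\Bir(X)$ is countable. The group $G$ maps onto an infinite direct sum of copies of $\Z/2\Z$, so it is not finitely generated. Since it has finite index, neither is $\Bir(X)$. \qed

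\section{Proof of Theorem \ref{thm1} (2)}\label{sect5}

We keep the notation of Section \ref{sect4}. The passage from involutions to real forms is the birational counterpart of \cite[Lem.13]{Le18}.

Let $c$ be the involution of $\C(X)$ with fixed field $\R(X_\R)$. It comes from an automorphism of the scheme $V$ lying over the complex conjugation of $K$. By Lemma \ref{lem32},
$$c\,\tau_\ell\,c^{-1}=\tau_{c(\ell)}\qquad(\ell\in\Lambda).$$
Let $\Lambda_\R$ be the set of lines in $\Lambda$ fixed by $c$. It contains $\ell_e$ for every $e\in E_0(\Q(\lambda))$, so it is infinite by Proposition \ref{prop22} (2). For $\ell\in\Lambda_\R$, the element
$$c_\ell:=\tau_\ell\,c$$
is an involution of $\C(X)$ which extends complex conjugation.

\begin{claim}\label{claim51}
If $\ell,\ell'\in\Lambda_\R$ are distinct, then $c_\ell$ and $c_{\ell'}$ are not conjugate under $G$.
\end{claim}

\begin{proof}
As $G$ is a free product, there is a homomorphism $\chi:G\to\Z/2\Z$ which sends $\tau_\ell$ to $1$ and all the other generators to $0$. It is invariant under conjugation by $c$, since $c(\ell)=\ell$. Suppose that $c_{\ell'}=\gamma c_\ell\gamma^{-1}$ with $\gamma\in G$. Then
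$$\tau_{\ell'}=\gamma\,\tau_\ell\,(c\gamma^{-1}c^{-1}).$$
The homomorphism $\chi$ takes the value $0$ on the left side and $1$ on the right side, a contradiction.
\end{proof}

A conjugacy class under $\Bir(X)$ is a union of at most $[\Bir(X):G]$ conjugacy classes under $G$. By Claim \ref{claim51}, it contains only finitely many of the involutions $c_\ell$. As $\Lambda_\R$ is infinite, these involutions define infinitely many birational real forms of $X$. \qed

\begin{thebibliography}{BCHM10}

\bibitem[Bi21]{Bi21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BLZ21]{BLZ21} J. Blanc, S. Lamy, S. Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. \textbf{226} (2021), 211--318.

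\bibitem[CO15]{CO15} S. Cantat, K. Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. \textbf{137} (2015), 1013--1044.

\bibitem[CF19]{CF19} A. Cattaneo, L. Fu, \emph{Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds}, Math. Ann. \textbf{375} (2019), 1783--1822.

\bibitem[Ch05]{Ch05} I. Cheltsov, \emph{Birationally rigid Fano varieties}, Russian Math. Surveys \textbf{60} (2005), 875--965.

\bibitem[Co00]{Co00} A. Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, in: Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 259--312.

\bibitem[CPR00]{CPR00} A. Corti, A. Pukhlikov, M. Reid, \emph{Fano $3$-fold hypersurfaces}, in: Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 175--258.

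\bibitem[DO19]{DO19} T.-C. Dinh, K. Oguiso, \emph{A surface with discrete and nonfinitely generated automorphism group}, Duke Math. J. \textbf{168} (2019), 941--966.

\bibitem[DOY23]{DOY23} T.-C. Dinh, K. Oguiso, X. Yu, \emph{Smooth complex projective rational surfaces with infinitely many real forms}, J. Reine Angew. Math. \textbf{794} (2023), 267--280.

\bibitem[DOYZ26]{DOYZ26} T.-C. Dinh, K. Oguiso, X. Yu, Q. Zhou, \emph{A rational surface with discrete and non-finitely generated automorphism group}, arXiv:2609.40045.

\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HM13]{HM13} C. D. Hacon, J. McKernan, \emph{The Sarkisov program}, J. Algebraic Geom. \textbf{22} (2013), 389--405.

\bibitem[Is80]{Is80} V. A. Iskovskikh, \emph{Birational automorphisms of three-dimensional algebraic varieties}, J. Soviet Math. \textbf{13} (1980), 815--868.

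\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[LN59]{LN59} S. Lang, A. N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem[Le18]{Le18} J. Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. \textbf{212} (2018), 189--211.

\bibitem[Ma93]{Ma93} B. Mazur, \emph{On the passage from local to global in number theory}, Bull. Amer. Math. Soc. \textbf{29} (1993), 14--50.

\bibitem[Mo75]{Mo75} S. Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem[Sh08]{Sh08} C. Shramov, \emph{Birational rigidity and $\Q$-factoriality of a singular double cover of a quadric branched over a divisor of degree $4$}, Math. Notes \textbf{84} (2008), 280--289; arXiv:math/0701522.

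\bibitem[Zh06]{Zh06} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
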